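\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Ribbons and meanders on a sphere]{Straight ribbons are not the ground state of a defect-free crystal on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\footnotesize{\noindent{\bf Abstract.}
When the line tension is small, a defect-free crystal on a sphere is expected to minimize its energy by forming a straight ribbon along a great circle. We study this question in nonlinear elasticity. The straight ribbon is shown to be asymptotically optimal among all convex crystals, but not in general: a ribbon with hairpin turns has strictly lower energy at leading order, for all isotropic elastic moduli.}
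\end{minipage}
\end{center}

\section{Introduction}

This paper deals with the equilibrium shape of a two-dimensional crystal that grows without defects on a sphere. A flat lattice cannot be laid on a curved surface without strain, and the strain increases with the width of the crystal, while the energy of the free edge favours wide domains. This competition is the standard example of a geometrically frustrated assembly (see \cite{G16}, \cite{HG21}).

The problem was studied by S. Schneider and G. Gompper in \cite{SG05}, who compared caps, rings and ribbons and predicted ribbons at small line tension. Ribbon-like domains, often branched, were later observed in colloidal crystals on droplets by G. Meng, J. Paulose, D.R. Nelson and V.N. Manoharan (see \cite{MPNM14}). The straight ribbon along a great circle is the accepted equilibrium shape, and its width and energy are computed in \cite[Section II.B.4]{G16}. These conclusions rest on the comparison of a few trial shapes. To our knowledge it has remained open whether the straight ribbon minimizes the energy among all shapes, or even among convex ones.

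On the mathematical side, C. Maor and A. Shachar identified in \cite{MS19} the limit elastic energy of small non-Euclidean balls and the energy scaling of non-Euclidean rods. Curved targets were treated by M. Kr\"omer and S. M\"uller in \cite{KM21} and by R. Kupferman and C. Maor in \cite{KM24}. In these works the shape of the body is given, whereas here it is the unknown.

We describe a crystal by a bounded Lipschitz set $\omega\subset\R^2$, which is a piece of the unstrained lattice, and by a deformation $v$ of $\omega$ into the unit sphere $S^2$. Its energy is
\[
E_\gamma(\omega,v):=\int_\omega W(dv)\,dx+\gamma P(\omega),
\]
where $P$ is the perimeter and $\gamma>0$ is the line tension. The assumptions on $W$ are listed in Section~2. If $Y$ is the Young modulus, a long straight ribbon of width $w$ has energy per unit area $Yw^4/1440+2\gamma/w$ to leading order. The optimal width and the corresponding energy are
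\begin{equation}\label{scales}
h:=\Big(\frac{720\,\gamma}{Y}\Big)^{1/5},\qquad \epsilon_\gamma:=\frac{Yh^4}{288}.
\end{equation}
We let $\gamma\to0$ and consider areas $A_\gamma$ such that
\begin{equation}\label{areas}
A_\gamma/h^2\to\infty,\qquad A_\gamma\le 6h.
\end{equation}
The first condition says that the ribbon is long, and the second one that it fits on a great circle.

Our first result, Theorem \ref{convex}, confirms the prediction in the convex class:
\[
\lim_{\gamma\to0}\ \inf\Big\{\frac{E_\gamma(\omega,v)}{\epsilon_\gamma A_\gamma}:\ \omega\text{ convex},\ |\omega|=A_\gamma,\ v\in W^{1,2}(\omega;S^2)\Big\}=1,
\]
and the limit is attained by straight ribbons. The main result, Theorem \ref{main}, disproves the prediction in general. There are a universal constant $\theta<1$, simply connected ribbons $\omega_\gamma$ of constant width and area $A_\gamma$, and smooth embeddings $v_\gamma$ of $\omega_\gamma$ into $S^2$ such that
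\[
\limsup_{\gamma\to0}\frac{E_\gamma(\omega_\gamma,v_\gamma)}{\epsilon_\gamma A_\gamma}\le\theta .
\]
These ribbons are meanders, made of parallel straight segments joined by hairpin turns.

In Section 3 we reduce the elastic energy to the compliance $T(\Omega)$ of a uniformly loaded clamped plate. The lower bounds come from the rigidity theorem of G. Friesecke, R.D. James and S. M\"uller \cite{FJM02}, used on cells whose size is the width of the body, as was done for straight rods in \cite{MM03} and for curved rods in \cite{S06}. In Section 4 we prove the sharp inequality
\begin{equation}\label{polya4}
T(\Omega)\,P(\Omega)^4\ge \frac{|\Omega|^5}{45}\qquad\text{for convex }\Omega .
\end{equation}
It is a fourth order analogue of P\'olya's inequality for the torsional rigidity \cite{P60}, and it complements the upper bound for $T$ at given area in \cite{ABLL25}. P\'olya's inequality remains true for simply connected plane domains (see \cite{BBP22}). The last section shows that \eqref{polya4} does not.

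The reason is that the inner edge of a hairpin can shrink to a point, and a point supports a plate at no cost in length. Most of this gain is spent in joining the turn to the straight segments. We bound the cost of the junction in closed form, and the sign of the balance is decided by the inequality $\pi^2>142/15$. The resulting gain is small. We do not compute $\theta$, and we do not identify the optimal shape.

\section{Notation and setting of the problem}

We orient $S^2$ by the outer normal. For $v\in W^{1,2}(\omega;S^2)$ we denote by $dv(x)$ the $2\times2$ matrix of $\nabla v(x):\R^2\to T_{v(x)}S^2$ in a positive orthonormal basis of the tangent plane. It is defined up to left multiplication by a rotation. The Borel function $W:\mathbb M^{2\times2}\to[0,+\infty]$ satisfies:
\begin{itemize}
\item[(i)] $W(RF)=W(F)$ for all $R\in SO(2)$ and $F\in\mathbb M^{2\times2}$;
\item[(ii)] $W(Id)=0$ and $W(F)\ge c\,\dist^2(F,SO(2))$ for some $c>0$;
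\item[(iii)] $W$ is of class $C^2$ near $Id$, and
$Q(G):=D^2W(Id)[G,G]=2\mu|\sym G|^2+\lambda(\tr G)^2$.
\end{itemize}
The isotropy in (iii) holds, for instance, for hexagonal lattices. By (ii) we have $\mu>0$ and $\mu+\lambda>0$. The Young modulus is $Y:=4\mu(\mu+\lambda)/(2\mu+\lambda)$.

We measure lengths in units of $h$. For $v\in W^{1,2}(h\Omega;S^2)$ let
\[
I_h(\Omega,v):=\frac{1440}{Yh^6}\int_{h\Omega}W(dv)\,dx+2P(\Omega).
\]
By \eqref{scales},
\begin{equation}\label{ratio}
\frac{E_\gamma(h\Omega,v)}{\epsilon_\gamma|h\Omega|}=\frac{I_h(\Omega,v)}{5|\Omega|}.
\end{equation}

The compliance of a bounded open set $\Omega$ is
\begin{equation}\label{defT}
T(\Omega):=\sup\Big\{\Big(\int_\Omega\phi\Big)^2\Big/\int_\Omega(\Delta\phi)^2:\ \phi\in C_c^\infty(\Omega),\ \phi\ne0\Big\}.
\end{equation}
It is monotone under inclusion and is the supremum of $T(\Omega')$ over $\Omega'\subset\subset\Omega$. Integration by parts gives
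\begin{equation}\label{dual}
T(\Omega)\le\int_\Omega f^2\qquad\text{whenever }\Delta f=1\text{ in }\Omega .
\end{equation}

For a symmetric matrix field $G$ we write $Q(G)=\C G:G$ and
$\inc G:=\partial_{22}G_{11}+\partial_{11}G_{22}-2\partial_{12}G_{12}$. For test functions $\phi,\zeta$ we have $\int|\nabla^2\phi|^2=\int(\Delta\phi)^2$, and therefore
\begin{equation}\label{airy}
\langle\inc G,\phi\rangle=\int G:\cof\nabla^2\phi,\qquad
\int\C^{-1}(\cof\nabla^2\phi):\cof\nabla^2\zeta=\frac1Y\int\Delta\phi\,\Delta\zeta .
\end{equation}
We shall use Saint-Venant's theorem in the following form (see \cite{CC05}). On a bounded simply connected Lipschitz domain, a symmetric field $G\in L^2$ satisfies $\inc G=0$ if and only if $G=\sym\nabla U$ for some $U\in W^{1,2}$.

Finally, we describe the competitors. Let $c:\R\to\R^2$ be a $C^1$, piecewise $C^2$ curve parametrized by arc-length, with unit normal $n$ and with $c(s+\Lambda)=c(s)+2e_1$. We call
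\[
M:=\{c(s)+t\,n(s):\ s\in\R,\ |t|<b/2\}
\]
a \emph{periodic ribbon} of width $b$ if this parametrization is injective and locally bi-Lipschitz up to the boundary, and if $M$ is invariant under the glide reflection $\Sigma(x):=(x_1+1,-x_2)$. The part of $M$ where $|s|<\ell/2$ is denoted by $M_\ell$. It satisfies
\begin{equation}\label{AP}
|M_\ell|=b\ell,\qquad P(M_\ell)=2\ell+2b .
\end{equation}
For an open set $M$ that is $2$-periodic in $x_1$, we write $\int_\#$ for the integral over one period. We define $T_\#(M)$ as in \eqref{defT}, with $M$ regarded as a subset of the cylinder $\R^2/2\mathbb Ze_1$. Formula \eqref{dual} and the identities above hold on the cylinder as well.

\section{Derivation of the limit energy}

In this section we show that the elastic part of $I_h$ behaves like $720\,T$. For balls, the linearization is contained in \cite{KM21}. We give a direct argument for the sphere, which needs no regularity of the domain.

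\subsection{Compactness}
We use the following case of \cite[Theorem 3.1]{FJM02}.

\begin{thm}\label{rigid}
Let $B\subset\R^2$ be a disc. For every $z\in W^{1,2}(B;\R^2)$ there is $R\in SO(2)$ such that
$\|\nabla z-R\|_{L^2(B)}\le C\|\dist(\nabla z,SO(2))\|_{L^2(B)}$, with $C$ independent of $z$.
\end{thm}

\begin{thm}\label{compact}
Let $\Omega$ be a bounded open set, let $h\to0$ along a sequence, and let $v_h\in W^{1,2}(h\Omega;S^2)$ satisfy $\int_{h\Omega}W(dv_h)\le Ch^6$. Set $F_h(x):=dv_h(hx)$ and
\[
X_h:=\{\dist(F_h,SO(2))\le h\},\qquad G_h:=1_{X_h}\frac{F_h^TF_h-Id}{2h^2}.
\]
Then, up to subsequences, $G_h\rightharpoonup G$ weakly in $L^2(\Omega)$, and $\inc G=-1$ in $\Omega$.
\end{thm}

\begin{proof}
Let $\delta_h:=\dist(F_h,SO(2))$. By (ii), $\|\delta_h\|_{L^2(\Omega)}\le Ch^2$. Hence $|\Omega\setminus X_h|\to0$ and $G_h$ is bounded in $L^2$. Let $G$ be a weak limit. It suffices to compute $\inc G$ in a disc $B\subset\Omega$.

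The maps $y_h(x):=v_h(hx)/h$ take values in the sphere of radius $1/h$, and $\nabla y_h$ is bounded in $L^2(B)$. A rotation of the sphere does not change $G_h$. By the Sobolev--Poincar\'e inequality we may therefore assume that
\begin{equation}\label{L4}
\|y_h-e_3/h\|_{L^4(B)}\le C .
\end{equation}
Write $y_h=(z_h,y_h^3)$ with $z_h\in\R^2$. In suitable positive orthonormal bases, the projection of $T_qS^2$ onto the horizontal plane has matrix $\diag(1,q_3)$. Thus
\[
\dist(\nabla z_h,SO(2))\le\delta_h+(1-hy_h^3)=\delta_h+\frac{h^2}{2}\,|y_h-e_3/h|^2 .
\]
By \eqref{L4} the right-hand side is $O(h^2)$ in $L^2(B)$. We apply Theorem \ref{rigid} and rotate about $e_3$ to obtain
\[
z_h=x-a_h+h^2U_h,
\]
with $U_h$ bounded in $W^{1,2}(B;\R^2)$ and $a_h$ bounded in $\R^2$. We may assume that $U_h\rightharpoonup U$ and $a_h\to a$.

Since $|y_h|$ is constant, $y_h^3\nabla y_h^3=-(\nabla z_h)^Tz_h$. Moreover $hy_h^3\to1$ in measure, so $\nabla y_h^3/h\to-(x-a)$ in measure. On $X_h\cap B$ we have
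\[
G_h-\sym\nabla U_h=\frac{h^2}{2}\nabla U_h^T\nabla U_h+\frac{\nabla y_h^3\otimes\nabla y_h^3}{2h^2}.
\]
Hence the left-hand side converges in measure on $B$ to $\frac12(x-a)\otimes(x-a)$. As it is bounded in $L^2(B)$, it also converges weakly to this limit. Therefore $G=\sym\nabla U+\frac12(x-a)\otimes(x-a)$ in $B$, which gives $\inc G=-1$.
\end{proof}

\subsection{Bound from below}

\begin{thm}\label{below}
Let $\Omega$ be a bounded open set, let $h\to0$ along a sequence, and let $v_h\in W^{1,2}(h\Omega;S^2)$. Then
\[
\liminf_{h\to0}\frac{1440}{Yh^6}\int_{h\Omega}W(dv_h)\,dx\ge720\,T(\Omega).
\]
\end{thm}

\begin{proof}
We may assume that the liminf is a finite limit and apply Theorem \ref{compact}. On $X_h$ we have $\det F_h>0$ and $h^2|G_h|\le Ch$. By (i) and (iii),
\[
W(F_h)=W\big(\sqrt{Id+2h^2G_h}\big)=\frac{h^4}{2}Q(G_h)+o(1)\,h^4|G_h|^2
\]
uniformly on $X_h$. Since $W\ge0$ and $Q$ is convex, the liminf is at least $\frac{720}{Y}\int_\Omega Q(G)$. For $\phi\in C_c^\infty(\Omega)$, \eqref{airy} and the Cauchy--Schwarz inequality give
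\[
\Big(\int\phi\Big)^2=\Big(\int G:\cof\nabla^2\phi\Big)^2\le\frac1Y\int Q(G)\int(\Delta\phi)^2 .
\]
Hence $\int_\Omega Q(G)\ge YT(\Omega)$.
\end{proof}

\subsection{Bound from above}
We now wrap a periodic ribbon around the equator.

\begin{thm}\label{above}
Let $M$ be a periodic ribbon with $b\Lambda\ge2$. Let $A_\gamma$ satisfy \eqref{areas}, and set $\omega_\gamma:=hM_\ell$ with $\ell:=A_\gamma/(bh^2)$. Then, for small $\gamma$, there are smooth embeddings $v_\gamma:\overline{\omega}_\gamma\to S^2$ such that
\[
\limsup_{\gamma\to0}\frac{E_\gamma(\omega_\gamma,v_\gamma)}{\epsilon_\gamma A_\gamma}\le\frac{720\,T_\#(M)+4\Lambda}{5b\Lambda}.
\]
\end{thm}

\begin{proof}
Let $\phi$ be the periodic solution of $\Delta^2\phi=1$ in $M$ with clamped boundary conditions. Then $\int_\#(\Delta\phi)^2=T_\#(M)$, and $\phi\circ\Sigma=\phi$ by uniqueness. Set
\[
G:=-Y\,\C^{-1}\cof\nabla^2\phi,\qquad G_0:=-\tfrac12x_2^2\,e_1\otimes e_1 .
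\]
By \eqref{airy} we have $\inc G=-1=\inc G_0$ and $\int_\#Q(G)=YT_\#(M)$. Saint-Venant's theorem, applied on an exhaustion of $M$, gives $U$ with $G=G_0+\sym\nabla U$.

We claim that $\nabla U$ is periodic. Let $J:=\diag(1,-1)$. By symmetry $U$ and $JU\circ\Sigma$ have the same symmetric gradient, so $J\nabla U(\Sigma x)J=\nabla U(x)+Z$ with $Z$ constant and skew. Since $JZJ=-Z$, applying this identity twice gives $\nabla U(\Sigma^2x)=\nabla U(x)$, as claimed. After adding a skew linear map to $U$, we can write $U=\alpha x_1e_1+V$ with $V$ periodic.

Fix $\delta>0$. By density we replace $V$ with a smooth, compactly supported function on the cylinder, in such a way that
\[
\int_\#Q(G_0+\nabla U)\le Y\big(T_\#(M)+\delta\big).
\]
Let $\Phi(\xi):=(\cos\xi_2\cos\xi_1,\cos\xi_2\sin\xi_1,\sin\xi_2)$ and
\[
v_\gamma(hx):=\Phi(\xi),\qquad \xi:=hx+h^3U(x).
\]
For small $h$ the map $x\mapsto\xi$ is a diffeomorphism of the plane. On $M_\ell$ we have $|hx_1|\le h\ell/\Lambda+Ch\le3+Ch$ and $|hx_2|\le Ch$. Hence $\xi$ lies in $(-\pi,\pi)\times(-\frac\pi2,\frac\pi2)$, and $v_\gamma$ is an embedding. Moreover
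\[
dv_\gamma(hx)=\diag(\cos\xi_2,1)(Id+h^2\nabla U)=Id+h^2(G_0+\nabla U)+O(h^4)
\]
uniformly on $M_\ell$. Since $\ell\to\infty$, (iii) and \eqref{AP} yield
\[
I_h(M_\ell,v_\gamma)\le\frac{720\,\ell}{\Lambda}\big(T_\#(M)+\delta\big)+4\ell+o(\ell).
\]
We conclude by \eqref{ratio} and a diagonal argument as $\delta\to0$.
\end{proof}

\section{Convex crystals}

\subsection{A sharp inequality for the compliance}
The torsion function $u$ of a bounded convex set $K\subset\R^2$ solves $-\Delta u=1$ in $K$, with $u=0$ on $\partial K$. We need two classical facts:
\begin{itemize}
\item $\sqrt u$ is concave (L.G. Makar-Limanov \cite{ML71});
\item $\int_Ku\ge|K|^3/(3P(K)^2)$ (G. P\'olya \cite{P60}).
\end{itemize}

\begin{thm}\label{polya}
Every nonempty bounded convex open set $\Omega\subset\R^2$ satisfies \eqref{polya4}, and the constant $1/45$ is sharp. In particular,
\begin{equation}\label{five}
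720\,T(\Omega)+2P(\Omega)\ge5|\Omega| .
\end{equation}
\end{thm}

\begin{proof}
By approximation from inside we may assume that $\Omega$ is smooth. Let $u$ be its torsion function. We use $u^2\in W^{2,2}_0(\Omega)$ as a test function in \eqref{defT}. We have $\Delta(u^2)=2(|\nabla u|^2-u)$ and $\int u|\nabla u|^2=\frac12\int u^2$, so that
\[
\int\big(\Delta(u^2)\big)^2=4\int|\nabla u|^4=4\int u\,\big(|\nabla u|^2-2\,\nabla^2u\,\nabla u\cdot\nabla u\big).
\]
The superlevel sets of $u$ are convex, so its second derivative in the direction orthogonal to $\nabla u$ is nonpositive. Together with $\Delta u=-1$, this gives $\nabla^2u\,\nabla u\cdot\nabla u\ge-|\nabla u|^2$. Hence $\int(\Delta(u^2))^2\le12\int u|\nabla u|^2=6\int u^2$, and
\begin{equation}\label{sixth}
T(\Omega)\ge\frac16\int_\Omega u^2 .
\end{equation}

Write $P:=P(\Omega)$ and $m(t):=\int_\Omega(u-t)_+$ for $0\le t<\max u$. The convex set $\{u>t\}$ has torsion function $u-t$, area $-m'(t)$, and perimeter at most $P$. P\'olya's inequality gives $-m'\le(3P^2m)^{1/3}$, that is,
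\[
-(m^{5/3})'\le\tfrac53(3P^2)^{1/3}\,m .
\]
We integrate in $t$ and use $m(0)\ge|\Omega|^3/(3P^2)$:
\[
\int_\Omega u^2=2\int_0^{\max u}m\,dt\ge\frac65\,\frac{m(0)^{5/3}}{(3P^2)^{1/3}}\ge\frac{2}{15}\,\frac{|\Omega|^5}{P^4}.
\]
With \eqref{sixth} this proves \eqref{polya4}. Setting $\beta:=2|\Omega|/P$, we deduce that the left-hand side of \eqref{five} is at least $(\beta^4+4/\beta)|\Omega|\ge5|\Omega|$.

Finally, \eqref{dual} with $f=\frac12(x_2^2-\frac1{12})$ shows that the rectangle $(0,\ell)\times(-\frac12,\frac12)$ has compliance at most $\ell/720$. Letting $\ell\to\infty$ proves sharpness.
\end{proof}

\subsection{Optimality of the straight ribbon}

\begin{thm}\label{convex}
For every $\delta>0$ there is $\gamma_0>0$ such that
\begin{equation}\label{convlow}
E_\gamma(\omega,v)\ge(1-\delta)\,\epsilon_\gamma|\omega|
\end{equation}
for all $\gamma<\gamma_0$, all bounded convex open sets $\omega$, and all $v\in W^{1,2}(\omega;S^2)$. If $A_\gamma$ satisfies \eqref{areas}, the rectangles $\omega_\gamma$ of width $h$ and area $A_\gamma$ admit smooth embeddings $v_\gamma$ with $E_\gamma(\omega_\gamma,v_\gamma)/(\epsilon_\gamma A_\gamma)\to1$.
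\end{thm}

\begin{proof}
Fix $R>0$. We first claim that, for $h$ small enough,
\begin{equation}\label{cell}
I_h(K,v)\ge(5-\delta)|K|
\end{equation}
for every convex $K$ of diameter at most $2R$ and every $v$. Otherwise \eqref{cell} fails for some $K_h,v_h$ along a sequence $h\to0$. Then $2P(K_h)\le5|K_h|$, and the isoperimetric inequality gives $|K_h|\ge16\pi/25$. By Blaschke's theorem, up to translations and subsequences, $K_h$ converges in the Hausdorff distance to a nonempty convex open set $K$, with convergence of areas and perimeters. Every $\Omega'\subset\subset K$ is eventually contained in $K_h$. Applying Theorem \ref{below} to all such $\Omega'$, we find
\[
720\,T(K)+2P(K)\le(5-\delta)|K|,
\]
which contradicts \eqref{five}.

Now let $\omega=h\Omega$ be any bounded convex set. We cut $\Omega$ by a square grid of side $R$. By averaging over translations, we can choose the grid so that its length inside $\Omega$ is at most $2|\Omega|/R$. The pieces $K_i$ are convex and $\sum_iP(K_i)\le P(\Omega)+4|\Omega|/R$. Hence \eqref{cell} gives
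\[
I_h(\Omega,v)\ge\sum_iI_h(K_i,v)-\frac8R|\Omega|\ge\Big(5-\delta-\frac8R\Big)|\Omega| .
\]
Taking $R=2/\delta$ and using \eqref{ratio}, we obtain \eqref{convlow}.

The last assertion follows from \eqref{convlow} and Theorem \ref{above} for $M=\R\times(-\frac12,\frac12)$. Here $b=1$, $\Lambda=2$, and $T_\#(M)\le2/720$ by \eqref{dual}.
\end{proof}

\begin{rem}[Gently curved ribbons]
The bound \eqref{convlow} also holds asymptotically for ribbons of width $\beta h$, with $\beta$ fixed, around curves of length much larger than $h$ and curvature $o(1/h)$. Indeed, cut such a ribbon into pieces of length $Rh$. After rescaling they converge to a rectangle, so the previous proof applies. A gain is therefore invisible in the regime of curved rods, where the curvature stays bounded.
\end{rem}

\section{Meandering ribbons}

\subsection{A single hairpin}
We consider two strips of width one, separated by a slit and joined by a half-disc:
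\[
H:=\{x_1<0,\ 0<|x_2|<1\}\cup\{x_1\ge0,\ 0<|x|<1\}.
\]
Let $(r,\vartheta)$ be polar coordinates with $|\vartheta|<\pi$, and let $\Gamma:=H\cap\{x_1=0\}$. On $H\setminus\Gamma$ we define
\[
\psi:=\begin{cases}\frac14r^2(r^2-1-2\log r),&x_1>0,\\[2pt] \frac23x_2^2(1-|x_2|)^2,&x_1<0,\end{cases}
\qquad
g:=\Delta\psi=\begin{cases}4r^2-3-2\log r,&x_1>0,\\[2pt] 8x_2^2-8|x_2|+\frac43,&x_1<0.\end{cases}
\]
Then $\Delta g=16$ off $\Gamma$, and $\psi$ and $\nabla\psi$ vanish on $\partial H$. Direct integration shows that
\begin{equation}\label{means}
\text{the mean of $g^2$ is $\tfrac13$ on the half-disc and $\tfrac{16}{45}$ across each strip.}
\end{equation}
Thus the half-disc gains $\frac\pi2(\frac{16}{45}-\frac13)=\frac{\pi}{90}$ over a straight piece of the same area. However, $g$ jumps across $\Gamma$ and cannot be used in \eqref{dual}. The next result removes the jump at a cost smaller than $\pi/90$.

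\begin{prop}\label{hairpin}
There exists $\eta\in L^2(H)$, with $g\eta\in L^1(H)$, such that $\Delta(g+\eta)=16$ in $H$ in the sense of distributions and
\begin{equation}\label{cost}
\int_H(\eta^2+2g\eta)\,dx\le\frac{71}{675\,\pi}.
\end{equation}
\end{prop}

\begin{proof}
We construct $\eta$ as a double layer potential in the slit plane, using the classical Mellin transform method for wedges.

\smallskip
\emph{Step 1: the jumps.} Let $[\,\cdot\,]$ denote the trace on $\Gamma$ from $x_1>0$ minus the trace from $x_1<0$. The derivatives $\partial_1\psi$ and $\partial_1g$ vanish on both sides of $\Gamma$. Moreover $[g]=j(r)$ and $[\psi]=r^2k(r)$, where
\[
j(r)=-2\log r-\tfrac{13}{3}+8r-4r^2,\qquad k(r)=-\tfrac12\log r-\tfrac{11}{12}+\tfrac43r-\tfrac5{12}r^2 .
\]
For $p=1+i\tau$ with $\tau\in\R$, set $\hat j(p):=\int_0^1j(r)r^{p-1}dr$, and define $\hat k$ in the same way. Then
\begin{align*}
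\hat j(p)&=\frac2{p^2}-\frac{13}{3p}+\frac8{p+1}-\frac4{p+2}=\frac{(2-p)(p^2-p+6)}{3p^2(p+1)(p+2)},\\
\hat k(p)&=\frac1{2p^2}-\frac{11}{12p}+\frac4{3(p+1)}-\frac5{12(p+2)}=\frac{3-p}{3p^2(p+1)(p+2)}.
\end{align*}
Write $t:=\tau^2$ and $D:=(1+t)(4+t)(9+t)$. Since $2-p=\bar p$, $p^2-p+6=6-t+i\tau$ and $3-\bar p=2+i\tau$, we get
\begin{equation}\label{symbols}
|\hat j|^2=\frac{t^2-11t+36}{9D},\qquad \operatorname{Im}\big(p\,\hat j\,\overline{\hat k}\big)=\frac{\tau(8-t)}{9D}.
\end{equation}

\smallskip
\emph{Step 2: definition of $\eta$.} Let $\eta_\tau:=r^{-p}\Theta_\tau(\vartheta)$, where
\[
\Theta_\tau(\vartheta):=-\frac1{\cos p\pi}\begin{cases}\cos\frac{p\pi}2\,\cos p\vartheta,&|\vartheta|<\frac\pi2,\\[3pt] \sin\frac{p\pi}2\,\sin p(\pi-|\vartheta|),&\frac\pi2<|\vartheta|<\pi.\end{cases}
\]
Note that $\cos p\pi=-\cosh\pi\tau\neq0$. The function $\eta_\tau$ is harmonic in $H\setminus\Gamma$, and on $\Gamma$
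\begin{equation}\label{jumps}
[\eta_\tau]=-r^{-p},\qquad \partial_1\eta_\tau=-\frac{ip}{2}\tanh(\pi\tau)\,r^{-p-1}\quad\text{on both sides}.
\end{equation}
We have $|\Theta_\tau|\le2\exp\big(-|\tau|\,\big||\vartheta|-\frac\pi2\big|\big)$. On $H\cap\{r>2\}$ we have $\pi-|\vartheta|\le\min\{\pi/6,\,2/r\}$, and therefore $|\eta_\tau|\le C|p|e^{-\pi|\tau|/3}r^{-2}$. These two bounds give
\[
\int_H(1+|g|)\,|\eta_\tau|\,dx\le\frac{C}{1+|\tau|}.
\]
Since also $|\hat j|\le C/(1+|\tau|)$, the integral
\[
\eta:=\frac1{2\pi}\int_\R\hat j(1+i\tau)\,\eta_\tau\,d\tau
\]
converges absolutely in $L^1(H,(1+|g|)\,dx)$. It is real, because conjugation changes $\tau$ into $-\tau$.

Let $\phi\in C_c^\infty(H)$. Green's formula on the two sides of $\Gamma$ gives
\[
\int_Hg\,\Delta\phi=16\int_H\phi-\int_\Gamma j\,\partial_1\phi,\qquad \int_H\eta_\tau\,\Delta\phi=\int_\Gamma r^{-p}\,\partial_1\phi .
\]
By Mellin inversion, the second identity yields $\int_H\eta\,\Delta\phi=\int_\Gamma j\,\partial_1\phi$. Hence $\Delta(g+\eta)=16$.

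\smallskip
\emph{Step 3: the two terms in \eqref{cost}.} We have
\[
\int_0^{\pi/2}|\cos p\vartheta|^2d\vartheta=\int_0^{\pi/2}|\sin p\vartheta|^2d\vartheta=\frac{\sinh\pi\tau}{4\tau},\qquad
\Big|\cos\frac{p\pi}2\Big|^2+\Big|\sin\frac{p\pi}2\Big|^2=\cosh\pi\tau .
\]
Thus $\int_{-\pi}^\pi|\Theta_\tau|^2d\vartheta=\tanh(\pi\tau)/(2\tau)$. We bound the integral over $H$ by the integral over the whole slit plane. Plancherel's theorem in the variable $\log r$ and \eqref{symbols} then give
\begin{equation}\label{norm}
\int_H\eta^2\le\frac1{2\pi}\int_\R|\hat j|^2\,\frac{\tanh\pi\tau}{2\tau}\,d\tau=\frac1{18\pi}\int_0^\infty\frac{\tanh\pi\tau}{\tau}\,\frac{t^2-11t+36}{D}\,d\tau .
\end{equation}

Next we apply Green's formula to $\psi$ and $\eta_\tau$ on the two sides of $\Gamma$. There is no contribution from $\partial H$. There is none from the origin, where $\psi=O(r^2|\log r|)$, nor from infinity, where $\nabla\eta_\tau=O(r^{-2})$. Since $\Gamma$ consists of two segments, \eqref{jumps} gives
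\[
\int_Hg\,\eta_\tau=\int_\Gamma[\psi]\,\partial_1\eta_\tau=-ip\tanh(\pi\tau)\int_0^1k(r)\,r^{1-p}\,dr=-ip\tanh(\pi\tau)\,\overline{\hat k(p)} .
\]
By \eqref{symbols},
\begin{equation}\label{cross}
2\int_Hg\,\eta=\frac1\pi\int_\R\tanh(\pi\tau)\operatorname{Im}\big(p\,\hat j\,\overline{\hat k}\big)\,d\tau=\frac1{18\pi}\int_0^\infty\frac{\tanh\pi\tau}{\tau}\,\frac{32t-4t^2}{D}\,d\tau .
\end{equation}

\smallskip
\emph{Step 4: evaluation.} The rational functions in \eqref{norm} and \eqref{cross} add up to
\[
\frac{36+21t-3t^2}{D}=\frac{1/2}{1+t}+\frac{32/5}{4+t}-\frac{99/10}{9+t}.
\]
From the expansion $\tanh\pi\tau=\frac{2\tau}\pi\sum_{n\ge0}\big(\tau^2+(n+\frac12)^2\big)^{-1}$ we obtain, for every integer $a\ge1$,
\[
\int_0^\infty\frac{\tanh\pi\tau}{\tau(\tau^2+a^2)}\,d\tau=\sum_{n\ge0}\frac1{a(n+\frac12)(n+\frac12+a)}=\frac1{a^2}\sum_{n=0}^{a-1}\frac1{n+\frac12}.
\]
For $a=1,2,3$ this equals $2$, $\frac23$ and $\frac{46}{135}$. Therefore
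\[
\int_H(\eta^2+2g\eta)\le\frac1{18\pi}\Big(1+\frac{64}{15}-\frac{253}{75}\Big)=\frac1{18\pi}\cdot\frac{142}{75}=\frac{71}{675\,\pi}.\qedhere
\]
\end{proof}

\subsection{Construction of the meander}
Fix $L>1$. For $i\in\mathbb Z$, let $H_i$ be the image of $H\cap\{x_1>-L\}$ under the rigid motion that sends the origin to $(i,(-1)^iL)$ and the direction $e_1$ to $(-1)^ie_2$. The sets $H_i$ are pairwise disjoint. Together with the segments $(i,i+1)\times\{0\}$ they form an open set $M^1$.

This set is the ribbon of width one around the curve that consists of the vertical segments $\{i+\frac12\}\times[-L,L]$, joined alternately above and below by semicircles of radius $\frac12$. The length of the curve per period is $\Lambda=4L+\pi$. For $0<b<1$, the ribbon $M^b\subset M^1$ of width $b$ around the same curve is a periodic ribbon in the sense of Section~2. In particular it does not touch itself.

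\begin{prop}\label{meander}
If $L$ is large enough, then $720\,T_\#(M^1)\le\Lambda-\frac1{125}$.
\end{prop}

\begin{proof}
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[-\frac14,\infty)$. Set $\chi(x):=\chi_0(x_1/L)$ on $H$. We transport $g$, $\eta$ and $\chi$ to each $H_i$ and keep the same names. The copies of $g$ fit together smoothly across $\{x_2=0\}$, because the profile of $g$ in a strip is symmetric about the centre line. Let $f:=g+\chi\eta$ on $M^1$.

One period contains two hairpins. By \eqref{means}, \eqref{cost} and dominated convergence, as $L\to\infty$,
\begin{equation}\label{fnorm}
\int_\#f^2=\frac{16}{45}\Lambda-\frac\pi{45}+2\int_H(\chi^2\eta^2+2\chi g\eta)\le\frac{16}{45}\Lambda-\frac\pi{45}+\frac{142}{675\,\pi}+o(1).
\end{equation}

Let $\phi$ be a periodic test function in $M^1$. We apply Proposition \ref{hairpin} to $\chi\phi$ on each $H_i$. The remainder $(1-\chi)\phi$ is supported in the straight segments, where $\Delta g=16$. Adding the two contributions, we find
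\[
16\int_\#\phi=\int_\#g\,\Delta\phi+\int_\#\eta\,\Delta(\chi\phi)=\int_\#f\,\Delta\phi+\int_\#\eta\,(2\nabla\chi\cdot\nabla\phi+\phi\,\Delta\chi).
\]
The derivatives of $\chi$ are $O(1/L)$ and are supported in the straight segments. By Poincar\'e's inequality across these segments, the $L^2$ norms of $\phi$ and $\nabla\phi$ there are at most $C\|\nabla^2\phi\|=C\|\Delta\phi\|$. Here norms are taken in $L^2$ over one period, and $C$ is independent of $L$. Since $\eta\in L^2(H)$, we obtain
\[
16\,\Big|\int_\#\phi\,\Big|\le\Big(\|f\|+\frac CL\Big)\|\Delta\phi\| .
\]
As $\|f\|\le C\sqrt L$, this gives $256\,T_\#(M^1)\le\|f\|^2+C/\sqrt L$. Multiplying by $45/16$ and using \eqref{fnorm}, we conclude that
\[
720\,T_\#(M^1)\le\Lambda-\Big(\frac\pi{16}-\frac{71}{120\,\pi}\Big)+o(1).
\]
The number in parentheses is $0.008016\ldots>\frac1{125}$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
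There exist a constant $\theta<1$ and a periodic ribbon $M$, both independent of $W$, with the following property. For every $A_\gamma$ satisfying \eqref{areas} and every small $\gamma$, there are a piece $\omega_\gamma=hM_\ell$ of area $A_\gamma$ and a smooth embedding $v_\gamma:\overline\omega_\gamma\to S^2$ such that
\[
\limsup_{\gamma\to0}\frac{E_\gamma(\omega_\gamma,v_\gamma)}{\epsilon_\gamma A_\gamma}\le\theta .
\]
Consequently, for all sufficiently small $\gamma$, this crystal has strictly lower energy than every convex crystal of the same area, and in particular than every straight ribbon.
\end{thm}

\begin{proof}
Fix $L$ as in Proposition \ref{meander}. Choose $b<1$ so close to $1$ that
\[
\theta:=\frac{5\Lambda-\frac1{125}}{5b\Lambda}<1,
\]
and let $M:=M^b$. Then $b\Lambda\ge2$, and $T_\#(M)\le T_\#(M^1)$ by monotonicity. The first assertion follows from Theorem \ref{above} and Proposition \ref{meander}. The second follows from \eqref{convlow} with $\delta=(1-\theta)/2$.
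\end{proof}

\begin{rem}[Failure of \eqref{polya4} without convexity]
Let $\phi$ be the periodic solution used in the proof of Theorem \ref{above}. Taking $f=\Delta\phi$ in \eqref{dual} gives $T(M^b_\ell)\le(\ell/\Lambda+1)\,T_\#(M^b)$. By \eqref{AP} and Proposition \ref{meander},
\[
\limsup_{\ell\to\infty}\frac{T(M^b_\ell)\,P(M^b_\ell)^4}{|M^b_\ell|^5}\le\frac1{45\,b^5}\Big(1-\frac1{125\,\Lambda}\Big).
\]
The right-hand side is smaller than $1/45$ for $b$ close to $1$. Thus \eqref{polya4} fails for some simply connected Lipschitz domains.
\end{rem}

\begin{rem}[Fixed chemical potential]
Let $\theta<\rho<1$, and consider the free energy $E_\gamma(\omega,v)-\rho\,\epsilon_\gamma|\omega|$. For small $\gamma$ it is positive for every convex crystal, by Theorem \ref{convex}, and negative for long meanders, by Theorem \ref{main}. Hence defect-free assembly becomes favourable strictly below the threshold computed from straight ribbons in \cite[Section II.B.4]{G16}.
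\end{rem}

\end{document}
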